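\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
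\newcommand{\HH}{\mathrm H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Ghat}{\widehat G}
\newcommand{\ghat}{\widehat{\mathfrak g}}
\newcommand{\LG}{{}^L G}
\newcommand{\wtimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\ZRes}{Z(\Res_{F/\Qp}\mathfrak g)}

\title[Infinitesimal characters via covariants and cup products]
{Infinitesimal characters of pseudocharacters via covariants and cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\v{s}k\={u}nas and Quast have shown that the infinitesimal characters of
$p$-adic Galois representations extend in a unique functorial way to rigid
analytic families of Lafforgue's pseudocharacters. We give a short proof of both
existence and uniqueness, for every connected reductive group over every $p$-adic
field. The proof uses neither pseudodeformation rings nor earlier results on the
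geometry of local Galois deformation rings.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Qp$ with absolute Galois group $\Gamma$, and
let $G$ be a connected reductive $F$-group with Lie algebra $\mathfrak g$ and
$L$-group $\LG$. Write $\ZRes$ for the centre of the enveloping algebra of
$\mathfrak g$, regarded as a Lie algebra over $\Qp$. A continuous admissible
representation $\rho:\Gamma\to\LG(\Qpbar)$ has a Sen operator. By evaluating
invariant polynomials on it, Dospinescu, Pa\v{s}k\={u}nas and Schraen \cite{DPS}
obtain a character $\zeta_\rho:\ZRes\to\Qpbar$, which varies analytically with
$\rho$. Hecke algebras, however, tend to carry pseudocharacters rather than
representations. This led Pa\v{s}k\={u}nas and Quast to the following result,
which is the main theorem of \cite{PQ}.

\begin{thm}[Theorem \ref{main}]\label{intro_main}
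There is exactly one way to assign a $\Qp$-algebra homomorphism
$$\zeta_{Y,\Theta}:\ZRes\to\OO(Y)$$
to every rigid analytic space $Y$ over $\Qp$ and every continuous admissible
$\LG$-pseudocharacter $\Theta$ of $\Gamma$ over $\OO(Y)$, so that the following
hold:
\begin{enumerate}
\item (functoriality) $\varphi^*\circ\zeta_{Y,\Theta}=\zeta_{Y',\varphi^*\Theta}$
for all morphisms $\varphi:Y'\to Y$;
\item (specialisation) if $y\in Y(\Qpbar)$ and $\rho:\Gamma\to\LG(\Qpbar)$ is a
continuous representation with pseudocharacter $\Theta\otimes_{\OO(Y),y}\Qpbar$,
then $y\circ\zeta_{Y,\Theta}=\zeta_\rho$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a short proof of it.

\subsection{Strategy of the proof}
Let $\Theta$ be a continuous pseudocharacter over an affinoid algebra $A$, and fix
an embedding $\LG\subset\SL_d$. Composing $\Theta$ with the Reynolds operator gives
a linear form $\lambda$ on the ring of functions on $\prod_{\gamma\in\Gamma}\LG_A$.
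Let $B$ be the quotient of this ring by the radical of the pairing $\lambda(bb')$.
It contains $A$ and carries a representation $\rho$ with pseudocharacter $\Theta$.
Hilbert's finiteness theorem for covariants implies that $\rho(\Gamma)$ spans a
finite $A$-algebra $\EE\subset M_d(B)$, and the non-degeneracy of the pairing
forces $\rho:\Gamma\to\EE$ to be continuous (Theorem \ref{realise}). This one
construction serves both halves of Theorem \ref{intro_main}.

For existence, we note that the Sen operator of the Banach algebra $\EE$ is a
finite linear combination of matrices $\rho(\gamma)$ with coefficients in
$\Cp\wtimes A$. An invariant polynomial in such a combination is a combination of
values of $\Theta$, and so it lies in $\Cp\wtimes A$.

For uniqueness some ring must be shown to be reduced, because specialisation does
not see nilpotents. A closed orbit argument on $\Spec B$ shows that it is enough to
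treat the framed deformation ring $R$ of a \emph{semisimple} representation in
\emph{characteristic zero}. The quadratic terms of the equations of $R$ are cup
products. By semisimplicity and Tate duality they are bilinear in two sets of
variables, and the Euler characteristic formula gives their ranks. A dimension
count then shows that they define a reduced complete intersection, and hence $R$ is
reduced (Theorem \ref{reduced}).

\subsection{Earlier work}
The proof in \cite{PQ} takes place on the generic fibres of the pseudodeformation
rings of \cite{quast}. It identifies these with GIT quotients and deduces their
normality from the long paper \cite{defG}, which extends \cite{BIP}. It then builds
representations \'etale locally on an open part of the irreducible locus, glues
their infinitesimal characters, and extends the result by the Hebbarkeitssatz. The
case $F=\Qp$ needs a further reduction. None of these steps occurs below, and we
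use no result of these four papers. On the other hand, we do not reprove the
normality theorem of \cite{PQ}, and we do not discuss $C$-groups or completed
cohomology.

The work closest to our existence proof is that of Jiang and Pan
\cite[\S2.2]{JP}. For $G=\GL_n$ they construct the Sen polynomial of the universal
determinant by applying Sen's theory for Banach algebras \cite{Sen} to the
Cayley--Hamilton algebra, which is finite by \cite{WE}. The use of \cite{Sen} for
this problem is due to them. What we add to it is Theorem \ref{realise}, which
replaces the Cayley--Hamilton algebra for an arbitrary group. The uniqueness
statement in \cite[\S2.2]{JP} concerns the Sen operator, tested on all finite
dimensional modules. It differs from the uniqueness in Theorem \ref{intro_main},
for which the only earlier proof we know rests on \cite{defG}, or on \cite{BIP} if
$G=\GL_n$.

Theorem \ref{realise} is a variant for affinoid algebras of the reconstruction
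theorem of V.~Lafforgue \cite[Proposition 11.7]{Laf}, and it takes the place of
\cite[Theorem 1.2]{PQ}. Linear reductivity is used to similar effect in
\cite{Procesi} and \cite{EM}, and there is a related construction of Drinfeld in
\cite{LZ}. Dividing by the radical imitates the kernel of a classical
pseudocharacter \cite{Taylor}. The study of representation spaces through the
quadratic cone of the cup product follows Goldman and Millson \cite{GM}. For
surface groups this cone is the zero fibre of a moment map, see \cite{Budur}. Our
dimension count is modelled on those for moment maps \cite{CB} and for
$(\varphi,N)$-modules \cite{Bellovin}.

\subsection{Overview by section}
Section \ref{sec_alg} contains two lemmas of commutative algebra. In Section
\ref{sec_laf} we construct $B$ and $\rho$. In Section \ref{sec_red} we prove that
$R$ is reduced. In Section \ref{sec_constr} we define $\zeta_{Y,\Theta}$ and prove
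Theorem \ref{intro_main}.

\subsection{Notation}
Unadorned tensor products are over $\Qp$. We write $\Omega=\Qpbar$ for the field of
coefficients, $L$ for a finite extension of $\Qp$ in $\Omega$, $\Cp$ for the
completion of $\overline F$, and $\chi$ for the cyclotomic character. The group
$\Gamma$ is topologically finitely generated \cite[Theorem 7.4.1]{NSW}, and we fix
topological generators $\gamma_1,\dots,\gamma_r$.

Let $E\subset\overline F$ be a finite Galois extension of $F$ splitting $G$. We put
$H=\LG=\Ghat\rtimes\Gal(E/F)$, viewed as an algebraic group over $\Qp$, and let
$\ghat$ be its Lie algebra. We fix a closed embedding $H\subset\SL_d$, so that $H$
is closed in the space of matrices $M_d$. The form $\tr(XY)$ is non-degenerate on
$\ghat$. Indeed, it is positive definite on the cocharacter lattice of a split
maximal torus, so its radical is an ideal meeting a Cartan subalgebra trivially.

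Affinoid algebras are over $\Qp$. They are noetherian and Jacobson, their residue
fields at maximal ideals are finite over $\Qp$, and homomorphisms between them are
continuous. A finite module over an affinoid algebra has a canonical Banach
topology. Linear maps between such modules are continuous, and the injective ones
are closed embeddings. See \cite[\S3.7.3, \S6.1]{BGR}.

\section{Quadratic equations}\label{sec_alg}

The two lemmas of this section are used only in the proof of Theorem
\ref{reduced}. Let $k$ be a field of characteristic zero.

\begin{lem}\label{initial}
Let $q_1,\dots,q_m\in k[x_1,\dots,x_s]$ be quadratic forms, which form a regular
sequence and generate a radical ideal. Let $f_j\in k[[x_1,\dots,x_s]]$ be equal to
$q_j$ up to terms of order at least $3$. Then
$R=k[[x_1,\dots,x_s]]/(f_1,\dots,f_m)$ is reduced.
\end{lem}
\begin{proof}
Write a non-zero $f\in(f_1,\dots,f_m)$ as $\sum a_jf_j$ in such a way that the
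least order $e$ of the $a_j$ is as large as possible. Let $\bar a_j$ be the part of
$a_j$ of degree $e$. Suppose that $\sum\bar a_jq_j=0$. Since the sequence is
regular, $\bar a_j=\sum_ic_{ji}q_i$ for an alternating matrix $(c_{ji})$ of forms
of degree $e-2$. Replacing $a_j$ by $a_j-\sum_ic_{ji}f_i$ leaves $f$ unchanged and
increases $e$, which is impossible. So the initial form of $f$ is
$\sum\bar a_jq_j$. Hence the associated graded ring of $R$ is
$k[x_1,\dots,x_s]/(q_1,\dots,q_m)$. It is reduced, and therefore so is $R$.
\end{proof}

\begin{lem}\label{bilinear}
Assume that $k$ is algebraically closed. Let $N$ and $V$ be finite dimensional
$k$-vector spaces and let $n\mapsto b_n$ be a linear map from $N$ to the space of
symmetric bilinear forms on $V$. Assume that
\begin{enumerate}
\item $V=V^+\oplus V^-$, where $V^+$ and $V^-$ are totally isotropic for all $b_n$;
\item $N\setminus\{0\}$ is a finite union of locally closed subsets $N_i$, such
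that $\rank b_n>2\dim N_i$ for all $n\in N_i$.
\end{enumerate}
If $n_1,\dots,n_m$ is a basis of $N$, then the forms $q_j(x)=b_{n_j}(x,x)$ are a
regular sequence in $k[V]$ and generate a radical ideal.
\end{lem}
\begin{proof}
Let $\Lambda$ be the variety of pairs $(n,u)\in(N\setminus\{0\})\times V^+$ with
$b_n(u,V^-)=0$. By (1) its fibre over $n$ has codimension $\frac12\rank b_n$ in
$V^+$. So (2) gives $\dim\Lambda<\dim V^+$. Let $U_c\subset V^+$ be the locally
closed set of those $u$ for which $\{n\in N: b_n(u,V^-)=0\}$ has dimension $c$.
Projecting $\Lambda$ to $V^+$ we get
$$\dim U_c+c<\dim V^+\qquad\text{for all }c\ge1.$$

Let $X\subset V$ be the subscheme defined by the $q_j$. For $u\in V^+$ and
$v\in V^-$ we have $q_j(u+v)=2b_{n_j}(u,v)$. Thus the fibre of $X\to V^+$ over
$u\in U_c$ is a linear subspace of $V^-$ of codimension $m-c$, and the part of $X$
over $\bigcup_{c\ge1}U_c$ has dimension less than $\dim V-m$. Every irreducible
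component of $X$ has dimension at least $\dim V-m$, so it meets the part over the
open set $U_0$. There the Jacobian matrix of the $q_j$ with respect to $v$ has rank
$m$. Hence $X$ is generically smooth of codimension $m$. It follows that the
homogeneous elements $q_j$ form a regular sequence. So $X$ is Cohen--Macaulay and
generically reduced, and hence reduced.
\end{proof}

\section{Realising Lafforgue's pseudocharacters}\label{sec_laf}

The main results of this section are Theorem \ref{realise}, which is used for
existence, and its Corollary \ref{detect}, which is used for uniqueness. The group
$\Ghat$ acts on $H^n$ by simultaneous conjugation.

\begin{defi}\label{pc}
A \emph{pseudocharacter} $\Theta$ over a commutative $\Qp$-algebra $A$ consists of
$\Qp$-algebra maps $\Theta_n:\Qp[H^n]^{\Ghat}\to\mathrm{Map}(\Gamma^n,A)$, $n\ge1$,
such that
$$\Theta_n(f\circ w)=\Theta_m(f)\circ w\qquad\text{for all }f\in\Qp[H^m]^{\Ghat},$$
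whenever $w$, read both as a map $H^n\to H^m$ and as a map $\Gamma^n\to\Gamma^m$,
has one of the forms
\begin{enumerate}
\item $w(g_1,\dots,g_n)=(g_{i_1},\dots,g_{i_m})$ with arbitrary indices
$i_1,\dots,i_m$;
\item $w(g_1,\dots,g_n)=(g_1,\dots,g_{n-2},g_{n-1}g_n)$.
\end{enumerate}
If $A$ is a topological ring, then $\Theta$ is \emph{continuous} if all the
functions $\Theta_n(f)$ are.
\end{defi}

A homomorphism $\rho:\Gamma\to H(A)$ has the pseudocharacter $\Theta_\rho$ given by
$$\Theta_{\rho,n}(f)(\delta_1,\dots,\delta_n)=f(\rho(\delta_1),\dots,\rho(\delta_n)).$$
For $\gamma\in\Gamma$ let $H_\gamma$ be the component of $H$ above the image of
$\gamma$ in $\Gal(E/F)$. One calls $\rho$ \emph{admissible} if
$\rho(\gamma)\in H_\gamma(A)$ for all $\gamma$. One calls $\Theta$
\emph{admissible} if $\Theta_1(f)(\gamma)$ is the value of $f$ on $H_\gamma$, for
all $\gamma$ and all $f$ that are constant on each component. Thus $\rho$ is
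admissible if and only if $\Theta_\rho$ is.

\begin{defi}
Let $\Theta$ be a continuous pseudocharacter over an affinoid algebra $A$. A
\emph{realisation} of $\Theta$ is a commutative $A$-algebra $B$ together with a
homomorphism $\rho:\Gamma\to H(B)$, such that
\begin{enumerate}
\item[(R1)] the map $A\to B$ has an $A$-linear retraction;
\item[(R2)] $\Theta_\rho=\Theta\otimes_AB$;
\item[(R3)] the $A$-span $\EE_\rho$ of $\rho(\Gamma)$ in $M_d(B)$ is a finite
$A$-module, and $\rho:\Gamma\to\EE_\rho$ is continuous.
\end{enumerate}
\end{defi}

No topology is put on $B$. Condition (R3) is the analogue of the continuity
condition of \cite{defG}, and it makes $\EE_\rho$ a Banach algebra.

\begin{remar}\label{push}
Let $A\to A'$ be a map of affinoid algebras, let $B'$ be a commutative
$A'$-algebra, and let $\rho'$ be the image of $\rho$ under an $A$-algebra map
$B\to B'$. Generators of $\EE_\rho$ over $A$ map to generators of $\EE_{\rho'}$
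over $A'$, and the semilinear map $\EE_\rho\to\EE_{\rho'}$ is continuous. So
$\rho'$ satisfies (R3) over $A'$. In particular, $B\otimes_AA'$ is a realisation of
$\Theta\otimes_AA'$.
\end{remar}

\begin{thm}\label{realise}
Every continuous pseudocharacter $\Theta$ over an affinoid algebra $A$ has a
realisation $(B,\rho)$. It can be chosen so that
$(\rho(\gamma_1),\dots,\rho(\gamma_r))$ identifies $\Spec B$ with a closed
subscheme of $H^r_A$, which is stable under $\Ghat(\Qp)$.
\end{thm}
\begin{proof}
Let $\PP=A\otimes\bigotimes_{\gamma\in\Gamma}\Qp[H]$, and let $h_\gamma\in H(\PP)$
be the tautological point of the factor indexed by $\gamma$. For
$\delta\in\Gamma^n$ write $h_\delta=(h_{\delta_1},\dots,h_{\delta_n})$. The
elements $f(h_\delta)$ with $f\in\Qp[H^n]$ span $\PP$ over $A$. Let
$f\mapsto f^\natural$ be the Reynolds operator, that is, the $\Ghat$-equivariant
projection $\Qp[H^n]\to\Qp[H^n]^{\Ghat}$. It is linear over the invariants and
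commutes with pullback along equivariant maps. Define an $A$-linear form
\begin{equation}\label{lambda}
\lambda:\PP\to A,\qquad\lambda(f(h_\delta))=\Theta_n(f^\natural)(\delta).
\end{equation}
By Definition \ref{pc}(1) the right hand side does not change if we rewrite
$f(h_\delta)$ in terms of any tuple of distinct elements containing all the
$\delta_i$. So $\lambda$ is well defined, and \eqref{lambda} holds also when
$\delta$ has repeated entries. Put
$$J=\{b\in\PP:\lambda(b\PP)=0\},\qquad B=\PP/J,$$
and let $\rho(\gamma)\in H(B)$ be the image of $h_\gamma$. The form $\lambda$
descends to $B$ and $\lambda(1)=1$, which gives (R1). Since $\lambda$ is invariant,
the ideal $J$ is stable under $\Ghat(\Qp)$.

Let $b=g(h_\delta)$ with $g\in\Qp[H^n]$. For $f\in\Qp[H]$ and
$\gamma,\gamma'\in\Gamma$, Definition \ref{pc}(2) applied to
$(g\otimes f)^\natural$ gives
$$\lambda(b\,f(h_\gamma h_{\gamma'}))=\lambda(b\,f(h_{\gamma\gamma'})).$$
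Hence $\rho$ is a homomorphism. For $f\in\Qp[H^m]^{\Ghat}$ and
$\delta'\in\Gamma^m$ we have $(g\otimes f)^\natural=g^\natural\otimes f$. As
$\Theta_{n+m}$ is multiplicative, we get
$$\lambda(b\,f(h_{\delta'}))=\lambda(b)\,\Theta_m(f)(\delta').$$
Hence $f(h_{\delta'})-\Theta_m(f)(\delta')\in J$, which is (R2).

It remains to prove (R3). Let $\Sigma$ be the dense subgroup of $\Gamma$ generated
by the $\gamma_i$, and let $\EE$ be the $A$-span of $\rho(\Sigma)$. By Hilbert's
finiteness theorem, the $\Ghat$-equivariant morphisms $H^r\to M_d$ form a finite
module over $\Qp[H^r]^{\Ghat}$. (This module is the degree one part of the finitely
generated algebra $\Qp[H^r\times M_d^*]^{\Ghat}$.) Every word in $r$ letters
defines such a morphism. Now evaluate at $(\rho(\gamma_1),\dots,\rho(\gamma_r))$.
By (R2) the invariants take values in $A$, so $\rho(\Sigma)$ lies in a finite
$A$-submodule of $M_d(B)$. Thus $\EE$ is a finite $A$-module.

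Consider the $A$-linear forms $\ell:M_d(B)\to A$, $X\mapsto\lambda(bX_{ij})$, for
$b\in B$ and $1\le i,j\le d$. They separate points by the definition of $J$, and
each $\ell\circ\rho$ is continuous by \eqref{lambda}. Since $\Hom_A(\EE,A)$ is
noetherian, the restrictions to $\EE$ of finitely many of them span all the other
restrictions. These finitely many forms give a map $\iota:M_d(B)\to A^s$, whose
restriction to $\EE$ is injective and hence a closed embedding. The continuous map
$\iota\circ\rho$ sends $\Sigma$, and therefore $\Gamma$, into $\iota(\EE)$. So
there is a continuous map $\rho':\Gamma\to\EE$ that agrees with $\rho$ on $\Sigma$.
For every $\ell$ the continuous functions $\ell\circ\rho$ and $\ell\circ\rho'$
agree on $\Sigma$, and hence on $\Gamma$. Thus $\rho=\rho'$ and $\EE_\rho=\EE$,
which proves (R3).

Finally, $B$ is generated over $A$ by the entries of the matrices $\rho(\gamma)$,
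and these matrices lie in the span of $\rho(\Sigma)$. So the equivariant map
$A[H^r]\to B$ is surjective.
\end{proof}

We call $\rho_0:\Gamma\to H(L)$ \emph{ad-semisimple} if the adjoint action of
$\Gamma$ on $\ghat_\Omega$ through $\rho_0$ is semisimple.

\begin{cor}\label{detect}
Let $\Theta$ be a continuous pseudocharacter over an affinoid algebra $A$, and let
$a\in A$ be non-zero. Then there are a local $A$-algebra $C$, finite over $\Qp$,
and a continuous representation $\rho_C:\Gamma\to H(C)$, such that $a\ne0$ in $C$,
$\Theta_{\rho_C}=\Theta\otimes_AC$, and the reduction of $\rho_C$ modulo $\mm_C$ is
ad-semisimple.
\end{cor}
\begin{proof}
Let $(B,\rho)$ be as in Theorem \ref{realise}. The closed subset $V(\Ann_B(a))$ of
$\Spec B$ is non-empty by (R1), and it is stable under $\Ghat(\Qp)$. As $B$ is of
finite type over $A$, its closed points have residue fields finite over $\Qp$. So
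the fibre of $V(\Ann_B(a))$ over some point $A\to\Omega$ is a non-empty closed
subset of $H^r(\Omega)$. This fibre is stable under $\Ghat(\Omega)$, because
$\Ghat(\Qp)$ is Zariski dense, and hence it contains a closed orbit. Let
$x:B\to\Omega$ be a point of this orbit. Its image is a finite extension $L$ of
$\Qp$ and its kernel $\mm$ contains $\Ann_B(a)$. Thus $a\ne0$ in $B_\mm$. By
Krull's intersection theorem $a\ne0$ in $C=B/\mm^e$ for some $e$. The image
$\rho_C$ of $\rho$ is continuous by Remark \ref{push}.

A theorem of Richardson \cite[Theorem 3.6]{Ric}, used in the same way in
\cite[\S11]{Laf}, says that a tuple in $H^r(\Omega)$ with closed conjugacy orbit
generates a subgroup with reductive Zariski closure. For the tuple $x$ this
closure is, by continuity, the Zariski closure of the image of $\rho_C$ modulo
$\mm_C$. In characteristic zero a reductive group acts semisimply on
$\ghat_\Omega$.
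\end{proof}

\section{Cup products and reducedness}\label{sec_red}

In this section we fix a continuous admissible representation
$\rho_0:\Gamma\to H(L)$. The main result is Theorem \ref{reduced}, and it will be
applied through Corollary \ref{rigid}.

\subsection{The deformation ring}
Let $C$ be a local artinian $L$-algebra with residue field $L$. A \emph{lift} of
$\rho_0$ to $C$ is a continuous homomorphism $\Gamma\to H(C)$ that reduces to
$\rho_0$. Lifts are automatically admissible. The next two lemmas are standard
deformation theory, compare \cite{Mazur} and \cite{GM}; we include their proofs.

\begin{lem}\label{family}
There are an affinoid $L$-algebra $D$, a maximal ideal of $D$ with residue field
$L$, and a continuous admissible representation $\rho_D:\Gamma\to H(D)$, such that
the completion $R$ of $D$ at this ideal pro-represents the functor of lifts of
$\rho_0$, with universal lift induced by $\rho_D$.
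\end{lem}
\begin{proof}
After a change of basis in $L^d$ we have $\rho_0(\Gamma)\subset\GL_d(\OO_L)$. Let
$T$ be the $p$-adic completion of the polynomial ring over $\OO_L$ in the entries
of $r$ matrices $X_1,\dots,X_r$. Let $\Phi$ be the free group on $r$ letters, and
send the $i$-th letter to $\rho_0(\gamma_i)+pX_i\in\GL_d(T)$. The image of $\Phi$
in $\GL_d(T/p^e)$ is finite for all $e\ge1$. This is clear for $e=1$ and follows in
general by induction, because subgroups of finite index in $\Phi$ are finitely
generated and the kernel of $\GL_d(T/p^{e+1})\to\GL_d(T/p^e)$ is abelian of
exponent $p$. So we get a continuous representation
$\tilde\rho:\widehat\Phi\to\GL_d(T)$ of the profinite completion.

Let $w\mapsto\bar w$ be the surjection $\widehat\Phi\to\Gamma$ given by the
$\gamma_i$. Let $D$ be the quotient of $T[1/p]$ by the equations which say that
$\tilde\rho(w)\in H_{\bar w}$ for all $w$, and that $\tilde\rho(w)=1$ if
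$\bar w=1$. Then $\tilde\rho$ induces $\rho_D$. We take the maximal ideal
$X_1=\dots=X_r=0$. A lift $\rho_C$ comes from a unique local map $R\to C$, namely
$X_i\mapsto(\rho_C(\gamma_i)-\rho_0(\gamma_i))/p$.
\end{proof}

Let $Z^1$ be the space of continuous $1$-cocycles $\Gamma\to\ghat_L$. For
$x\in Z^1$ let $[x\cup x]\in\HH^2(\Gamma,\ghat_L)$ be the class of
$(\gamma,\delta)\mapsto[x_\gamma,\gamma x_\delta]$. Fix a basis $e_1,\dots,e_m$ of
$\HH^2(\Gamma,\ghat_L)$ and define quadratic forms $q_j$ on $Z^1$ by
$[x\cup x]=\sum_jq_j(x)e_j$. Let $(Q,\nn)$ be the ring of formal power series on
the vector space $Z^1$.

\begin{lem}\label{present}
We have $R\cong Q/(f_1,\dots,f_m)$ with $f_j\equiv\frac12q_j\pmod{\nn^3}$.
\end{lem}
\begin{proof}
The lifts to $L[\varepsilon]$ are the maps $(1+\varepsilon x)\rho_0$ with
$x\in Z^1$. So $R=Q/I$ with $I\subset\nn^2$, and the universal lift modulo $\nn^2$
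is $\gamma\mapsto\exp(x_\gamma)\rho_0(\gamma)$, where $x$ is now the tautological
cocycle with coefficients in $(Z^1)^*\subset\nn$. By the Artin--Rees lemma there
is $e\ge3$ with $I\cap\nn^e\subset\nn I$. Then
$$C'=Q/(\nn I+\nn^e)\longrightarrow C=Q/(I+\nn^e)$$
has kernel $I/\nn I$. Using $\exp$ and a linear section of $\mm_{C'}\to\mm_C$, we
lift the universal representation over $C$ to a continuous map
$\rho':\Gamma\to H(C')$. The class of the cocycle
$\rho'(\gamma)\rho'(\delta)\rho'(\gamma\delta)^{-1}-1$ in
$\HH^2(\Gamma,\ghat_L)\otimes_LI/\nn I$ is the obstruction to lifting it as a
homomorphism. Write this class as $\sum e_j\otimes f_j$ with $f_j\in I$.

The obstruction vanishes over $C''=C'/(f_1,\dots,f_m)$, so $R\to C$ lifts to a map
$R\to C''$. This map is surjective on cotangent spaces, and hence surjective. It
factors through $C$, since $\mm_{C''}^e=0$. Comparing dimensions we get $C''=C$.
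So the $f_j$ span $I/\nn I$ and therefore generate $I$.

The obstruction class is natural, so its image in
$\HH^2(\Gamma,\ghat_L)\otimes_L\nn^2/\nn^3$ is the obstruction for
$Q/\nn^3\to Q/\nn^2$. We compute the latter with
$\rho'(\gamma)=\exp(x_\gamma)\rho_0(\gamma)$ and find
$$\exp(x_\gamma)\exp(\gamma x_\delta)\exp(-x_\gamma-\gamma x_\delta)-1
\equiv\tfrac12[x_\gamma,\gamma x_\delta]\pmod{\nn^3}.$$
This gives the congruence.
\end{proof}

\subsection{The quadratic cone}
From now on assume that $\rho_0$ is ad-semisimple. Let $W$ be a continuous finite
dimensional representation of $\Gamma$ over $\Omega$. We write $\HH^i(W)$ for its
continuous cohomology, computed over a finite field of definition and extended to
$\Omega$, and $h^i(W)$ for the dimension. We will use two theorems of Tate, which
follow from \cite[Theorems 7.2.6, 7.3.1]{NSW} by passing to the limit: the cup
product $\HH^i(W)\times\HH^{2-i}(W^*(1))\to\HH^2(\Omega(1))=\Omega$ is perfect, and
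$h^1(W)=[F:\Qp]\dim W+h^0(W)+h^2(W)$. In particular,
\begin{equation}\label{euler}
h^1(W)=[F:\Qp]\dim W+2h^0(W)\qquad\text{if }W\cong W^*(1).
\end{equation}

Put
$$V=\HH^1(\ghat_\Omega),\qquad
N=\{n\in\ghat_\Omega:\gamma n=\chi(\gamma)^{-1}n\text{ for all }\gamma\in\Gamma\}.$$
The trace form identifies $N$ with $\Hom_\Gamma(\ghat_\Omega,\Omega(1))$, which is
dual to $\HH^2(\ghat_\Omega)$. For $n\in N$ the pairing
$$\omega_n:\ghat_\Omega\times\ghat_\Omega\to\Omega(1),\qquad
\omega_n(X,Y)=\tr(n[X,Y])=\tr([n,X]Y)$$
is $\Gamma$-equivariant and alternating. By the cup product it induces a symmetric
bilinear form $b_n$ on $V$. If $n_1,\dots,n_m$ is the basis of $N$ dual to
$e_1,\dots,e_m$, then
\begin{equation}\label{qb}
q_j(x)=b_{n_j}(x,x).
\end{equation}
We check the two hypotheses of Lemma \ref{bilinear}.

\begin{lem}\label{isotropic}
There is a decomposition $V=V^+\oplus V^-$ into subspaces that are totally
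isotropic for all $b_n$.
\end{lem}
\begin{proof}
Write $\ghat_\Omega=\bigoplus_\pi\pi\otimes_\Omega M_\pi$, where $\pi$ runs over
the isomorphism classes of irreducible representations and $\Gamma$ acts trivially
on $M_\pi$. Then $V=\bigoplus V_\pi$ with $V_\pi=\HH^1(\pi)\otimes_\Omega M_\pi$.
By Schur's lemma $b_n(V_\pi,V_{\pi'})=0$ unless $\pi'\cong\pi^*(1)$. For each
unordered pair $\{\pi,\pi^*(1)\}$ of distinct classes, put one of the two summands
into $V^+$ and the other into $V^-$.

Suppose that $\pi\cong\pi^*(1)$. Up to a scalar there is a unique non-zero
equivariant pairing $\beta:\pi\times\pi\to\Omega(1)$. It is symmetric or
alternating, and it induces a perfect pairing of the opposite type on $\HH^1(\pi)$.
If $\beta$ is symmetric, then $\HH^1(\pi)$ is a symplectic space. If $\beta$ is
alternating, then $\dim\pi$ is even, and by \eqref{euler} the space $\HH^1(\pi)$ is
a quadratic space of even dimension. As $\Omega$ is algebraically closed, in both
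cases $\HH^1(\pi)$ is a direct sum of two totally isotropic subspaces $U^\pm$. Put
$U^\pm\otimes_\Omega M_\pi$ into $V^\pm$. These spaces are totally isotropic for
every $b_n$, because the restriction of $\omega_n$ to $\pi\otimes_\Omega M_\pi$ is
the tensor product of $\beta$ with a bilinear form on $M_\pi$.
\end{proof}

\begin{lem}\label{rank}
The set $N\setminus\{0\}$ is a finite union of locally closed subsets $N_i$, such
that $\rank b_n>2\dim N_i$ for all $n\in N_i$.
\end{lem}
\begin{proof}
A matrix $n\in N$ is conjugate to $\chi(\gamma)^{-1}n$ for all $\gamma$. Since
$\chi$ has infinite image, $n$ is nilpotent. There are only finitely many nilpotent
$\Ghat$-orbits $O$ in $\ghat_\Omega$, see \cite[Chapter 3]{CM}. We let the $N_i$ be
the irreducible components of the sets $N\cap O$ with $O\ne\{0\}$.

Let $n\in N_i$ and let $W$ be the quotient of $\ghat_\Omega$ by the centraliser of
$n$. This is a representation of $\Gamma$. It is non-zero, since central elements
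of $\ghat_\Omega$ are diagonalisable. The tangent space of $N_i$ at $n$ lies in
$N\cap[\ghat_\Omega,n]$. Since $\gamma[X,n]=\chi(\gamma)^{-1}[\gamma X,n]$, the map
$X\mapsto[X,n]$ identifies $\HH^0(W)$ with this intersection. Hence
$\dim N_i\le h^0(W)$.

The radical of $\omega_n$ is the centraliser of $n$. So $\omega_n$ induces an
isomorphism $W\cong W^*(1)$, and $b_n$ is the pullback of a perfect pairing on
$\HH^1(W)$. The map $V\to\HH^1(W)$ is surjective, because $\ghat_\Omega\to W$
splits. Now \eqref{euler} gives
$$\rank b_n=h^1(W)=[F:\Qp]\dim W+2h^0(W)>2\dim N_i,$$
as required.
\end{proof}

\begin{thm}\label{reduced}
If $\rho_0$ is ad-semisimple, then $R$ is reduced.
\end{thm}
\begin{proof}
By Lemmas \ref{isotropic}, \ref{rank} and \ref{bilinear}, the forms \eqref{qb} are
a regular sequence in $\Omega[V]$ and generate a radical ideal. The same holds in
$\Omega[Z^1\otimes_L\Omega]$, which is a polynomial ring over $\Omega[V]$, and
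hence in $L[Z^1]$. The assertion follows from Lemmas \ref{present} and
\ref{initial}.
\end{proof}

\begin{cor}\label{rigid}
Suppose that we are given an element $u(\Theta)\in A$ for every affinoid algebra
$A$ and every continuous admissible pseudocharacter $\Theta$ over $A$, compatibly
with all homomorphisms $A\to A'$. If $u(\Theta_\rho)=0$ for all $L$ and all
continuous admissible $\rho:\Gamma\to H(L)$, then $u(\Theta)=0$ for all $\Theta$.
\end{cor}
\begin{proof}
Suppose that $u(\Theta)\ne0$. Corollary \ref{detect} gives a continuous admissible
$\rho_C$ with $u(\Theta_{\rho_C})\ne0$ and with ad-semisimple reduction $\rho_0$.
By Hensel's lemma $C$ is an algebra over its residue field $L$, so $\rho_C$ is a
lift of $\rho_0$. By Lemma \ref{family} it is obtained from $\rho_D$ along a map
$D\to R\to C$. The element $u(\Theta_{\rho_D})$ lies in every maximal ideal of $D$
by hypothesis, so it is nilpotent. By Theorem \ref{reduced} it vanishes in $R$.
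Hence $u(\Theta_{\rho_C})=0$, a contradiction.
\end{proof}

\section{Construction of the infinitesimal character}\label{sec_constr}

In this section we prove Theorem \ref{intro_main}. The input from $p$-adic Hodge
theory is the following theorem of Sen \cite[p.~27]{Sen}, which we state as in
\cite[\S2.2]{JP}.

\begin{thm}[Sen]\label{sen}
Let $\EE$ be a unital associative Banach algebra over $\Qp$, not necessarily
commutative, and let $\rho:\Gamma\to\EE^\times$ be a homomorphism, which is
continuous for the norm topology. There is an element $\phi_\rho\in\Cp\wtimes\EE$,
whose formation commutes with continuous homomorphisms of Banach algebras, and
which is the usual Sen operator of $W$ if $\EE=\End_{\Qp}(W)$ with $W$ finite
dimensional.
\end{thm}

\subsection{Invariants of the Sen operator}
Let $\II=\Qp[\ghat]^{\Ghat}$ be the ring of invariant polynomials on $\ghat$. We
view its elements as $\Ghat$-invariant polynomials on $M_d$ through the orthogonal
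projection $M_d\to\ghat$ for the trace form.

Let $\Theta$ be a continuous pseudocharacter over an affinoid algebra $A$, let
$(B,\rho)$ be a realisation, and put $\mathbf A=\Cp\wtimes A$. The functor
$\Cp\wtimes-$ is exact on Banach spaces, so a finite presentation of $\EE_\rho$
shows that $\Cp\wtimes\EE_\rho=\mathbf A\otimes_A\EE_\rho$. Thus Theorem \ref{sen},
applied to $\EE_\rho$, yields a matrix in $M_d(\mathbf A\otimes_AB)$, which we
again denote by $\phi_\rho$. By (R1), $\mathbf A$ is a subring of
$\mathbf A\otimes_AB$.

\begin{prop}\label{theta}
For all $P\in\II$ the element $P(\phi_\rho)$ lies in $\mathbf A$. The homomorphism
$$\theta_\Theta:\II\to\Cp\wtimes A,\qquad P\mapsto P(\phi_\rho)$$
does not depend on the realisation, and its formation commutes with homomorphisms
of affinoid algebras $A\to A'$.
\end{prop}
\begin{proof}
Write $\phi_\rho=\sum_{i=1}^na_i\rho(\delta_i)$ with $a_i\in\mathbf A$ and
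$\delta_i\in\Gamma$. Expand
$$P(t_1g_1+\dots+t_ng_n)=\sum_\alpha t^\alpha f_\alpha(g_1,\dots,g_n)$$
as a polynomial in the $t_i$. Since $P$ is invariant, its coefficients $f_\alpha$
lie in $\Qp[H^n]^{\Ghat}$. By (R2) we get
$$P(\phi_\rho)=\sum_\alpha a^\alpha\,
\Theta_n(f_\alpha)(\delta_1,\dots,\delta_n)\in\mathbf A.$$

Let $(B_1,\rho_1)$ and $(B_2,\rho_2)$ be realisations. Then $B_1\times B_2$ with
$\rho=(\rho_1,\rho_2)$ is also a realisation, since $\EE_\rho$ is a submodule of
$\EE_{\rho_1}\times\EE_{\rho_2}$. The two projections are $\mathbf A$-algebra maps,
and by Theorem \ref{sen} they send $\phi_\rho$ to $\phi_{\rho_1}$ and
$\phi_{\rho_2}$. Hence $P(\phi_{\rho_1})=P(\phi_\rho)=P(\phi_{\rho_2})$ in
$\mathbf A$. For the last assertion, compute $\theta_{\Theta\otimes_AA'}$ with the
realisation $B\otimes_AA'$, and apply Theorem \ref{sen} to the map
$\EE_\rho\to\EE_{\rho'}$ of Remark \ref{push}.
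\end{proof}

\subsection{The infinitesimal character}
The Harish-Chandra isomorphism for $G_E$ and Chevalley's restriction theorem for
$\Ghat$ combine to an isomorphism of $E$-algebras
$\kappa:E\otimes_FZ(\mathfrak g)\to E\otimes\II$, where $Z(\mathfrak g)$ is the
centre of the enveloping algebra of $\mathfrak g$ over $F$. Using $E\subset\Cp$ we
define an $F$-algebra homomorphism
$$\eta_\Theta:Z(\mathfrak g)\overset{\kappa}{\longrightarrow}E\otimes\II
\longrightarrow\Cp\wtimes A,$$
where the second map is $e\otimes P\mapsto e\,\theta_\Theta(P)$.

Any $F$-algebra homomorphism $\eta:Z(\mathfrak g)\to F\otimes A$ gives a
$\Qp$-algebra homomorphism $\eta^\flat:\ZRes\to A$, functorially in $A$. Indeed,
the base changes of $\eta$ along the embeddings $\sigma:F\to\Omega$ multiply to a
map
$$\Omega\otimes\ZRes=\bigotimes_\sigma\bigl(\Omega\otimes_{\sigma,F}Z(\mathfrak g)\bigr)
\longrightarrow\Omega\otimes A,$$
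where the tensor product over $\sigma$ is taken over $\Omega$. The group
$\Gal(\Omega/\Qp)$ permutes these base changes. So the map is equivariant, and
$\eta^\flat$ is its restriction to the invariants.

We recall the definition of $\zeta_\rho$ in these terms. Let $\rho:\Gamma\to H(L)$
be continuous and admissible, where $L$ contains the images of all embeddings of
$E$. The pair $(L,\rho)$ is a realisation of $\Theta_\rho$, and $\phi_\rho$ is the
usual Sen operator of $L^d$. This operator lies in $(\Cp\otimes L)\otimes\ghat$,
and $P(\phi_\rho)\in E\otimes L$ for $P\in\II$, by \cite[Lemmas 4.6, 4.10]{DPS}.
For an embedding $\tau:E\to L$, the composite of $\eta_{\Theta_\rho}$ with
$e\otimes a\mapsto\tau(e)a$ depends only on $\sigma=\tau|_F$ by
\cite[Lemma 4.18]{DPS}, and $\zeta_\rho$ is defined as the product over $\sigma$ of
these maps. In other words,
\begin{equation}\label{points}
\eta_{\Theta_\rho}(Z(\mathfrak g))\subset F\otimes L\qquad\text{and}\qquad
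\zeta_\rho=\eta_{\Theta_\rho}^\flat.
\end{equation}
Both statements may be checked after enlarging $L$, so they hold for every $L$.

\begin{lem}\label{rational}
If $\Theta$ is a continuous admissible pseudocharacter over an affinoid algebra
$A$, then $\eta_\Theta$ takes values in $F\otimes A$.
\end{lem}
\begin{proof}
Extend a $\Qp$-basis of $F$ to a topological basis of the Banach space $\Cp$. Fix
$z\in Z(\mathfrak g)$ and a basis vector outside $F$, and let $u(\Theta)\in A$ be
the coefficient of this vector in $\eta_\Theta(z)\in\Cp\wtimes A$. By Proposition
\ref{theta} and \eqref{points}, Corollary \ref{rigid} applies. So $u(\Theta)=0$.
\end{proof}

If $Y$ is a rigid analytic space, then $\OO(Y)$ carries the coarsest topology for
which the restriction maps to affinoid opens are continuous.

\begin{thm}\label{main}
There is a unique family $\zeta_{Y,\Theta}$ satisfying conditions (1) and (2) of
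Theorem \ref{intro_main}. On affinoids it is given by
$\zeta_{\Sp A,\Theta}=\eta_\Theta^\flat$.
\end{thm}
\begin{proof}
By Theorem \ref{realise}, Proposition \ref{theta} and Lemma \ref{rational}, the
homomorphisms $\eta_\Theta^\flat$ are defined for all affinoids and commute with
pullback between affinoids. For general $Y$ they therefore glue over the affinoid
opens to a homomorphism $\zeta_{Y,\Theta}$. Functoriality can be checked on
affinoid opens of $Y'$ that map into affinoid opens of $Y$, and there it is known.

Let $y$ and $\rho$ be as in (2). Choose $L$ so that $y$ and the matrices
$\rho(\gamma_i)$ are defined over $L$. By continuity $\rho$ takes values in $H(L)$,
and it is admissible because its pseudocharacter is. Functoriality for
$y:\Sp L\to Y$ and \eqref{points} give
$y\circ\zeta_{Y,\Theta}=\eta_{\Theta_\rho}^\flat=\zeta_\rho$.

Let $\zeta'$ be another family satisfying (1) and (2). For $z\in\ZRes$ apply
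Corollary \ref{rigid} to
$u(\Theta)=\zeta_{\Sp A,\Theta}(z)-\zeta'_{\Sp A,\Theta}(z)$. It shows that the two
families agree on affinoids. By (1) they agree on all $Y$.
\end{proof}

\begin{remar}
Let $\rho:\Gamma\to H(\OO(Y))$ be a continuous admissible representation. Then
$\zeta_{Y,\Theta_\rho}$ is the character attached to the family $\rho$ in
\cite{DPS}, as is also shown in \cite{PQ}. Indeed, both are functorial, and an
affinoid algebra embeds into the product of its artinian quotients. So we may
assume that $Y=\Sp A$ with $A$ finite over $\Qp$. Then $(A,\rho)$ is a realisation,
$\phi_\rho$ is the usual Sen operator of $A^d$, and the two definitions coincide.
\end{remar}

\end{document}
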